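# A short proof that inflations of geometric grid classes, and small permutation classes, are rational

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Permutations are nonempty and are identified with their plots. A *class* is a set of permutations closed under taking patterns. It is *rational* if its generating function is rational, and *strongly rational* if all its subclasses, including itself, are rational.

The *inflation* $\sigma[\alpha_1,\dots,\alpha_m]$ replaces the $i$th entry of $\sigma$ by a *block* with pattern $\alpha_i$. We write $\alpha\oplus\beta=12[\alpha,\beta]$ and $\alpha\ominus\beta=21[\alpha,\beta]$, and $\oplus^N\alpha$ for the sum of $N$ copies of $\alpha$. The class $\mathcal C[\mathcal U]$ consists of the inflations of members of $\mathcal C$ by members of $\mathcal U$, and $\langle\mathcal C\rangle$ is the closure of $\mathcal C$ under inflation.

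Take a finite grid of unit squares and draw one diagonal in some of the squares. A class is *geometrically griddable* if all its members can be plotted on one such figure.

We give new proofs of the main theorem of Albert, Ruškuc and Vatter [ARV] and of its main application.

**Theorem 1.** *If $\mathcal C$ is geometrically griddable and $\mathcal U$ is strongly rational, then $\mathcal C[\mathcal U]$ is strongly rational.*

**Theorem 2.** *Let $\kappa\approx2.20557$ be the real root of $z^3-2z^2-1$. Every class $\mathcal D$ with $\liminf|\mathcal D_n|^{1/n}<\kappa$ is rational, where $\mathcal D_n$ is its set of members of length $n$.*

### Previous work

The proof of Theorem 1 in [ARV] builds on the case $\mathcal U=\{1\}$ from [AABRV] and on results of [AAV]. Its central difficulty is that a permutation can be cut into blocks from $\mathcal U$ in many ways. It resolves this with left-greedy decompositions, first-component properties and languages of marked frameworks. Theorem 2 is then deduced from Vatter's structure theory of small classes [V], which uses generalised grid classes, an appendix of computations and a slicing argument.

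Since then, Braunfeld [B] has made the enumeration of geometric grid classes effective using monadic second-order logic. Markström and Räty [MR], also drawing on [V], have encoded small classes by regular languages. Brignall and Opler [BO] have announced that finitely based classes of growth rate below $(3+\sqrt5)/2$ are rational. I know of no earlier proof of Theorem 1 or 2 that is simpler than the original.

### What is new

We never cut a permutation canonically into blocks from $\mathcal U$. We use only the ordinary substitution decomposition, and observe that **in a minimal counterexample its equations are linear**. This proves a stronger theorem. Call $\mathrm{Av}(132)$, $\mathrm{Av}(213)$, $\mathrm{Av}(231)$ and $\mathrm{Av}(312)$ the *Catalan classes*. They are counted by the Catalan numbers, so they are not rational and have growth rate 4.

**Theorem 3.** *Let $\mathcal C$ be geometrically griddable and $\mathcal U$ strongly rational. A subclass of $\langle\mathcal C\rangle[\mathcal U]$ is strongly rational if and only if it contains no Catalan class.*

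For separable permutations this is the main theorem of [AAV], whose minimal-counterexample strategy we follow. Brignall, Opler and Vatter [BOV] proved an analogue for linear clique-width, and suggested that an extension like Theorem 3 might be possible.

Theorem 3 also removes the need for the structure theory of [V]. For Theorem 2 it now suffices to show that the *simple* members of a small class are geometrically griddable, and we prove this directly.

Sections 2 and 3 prove Theorems 3 and 1, and Section 4 proves Theorem 2. Section 5 recovers the remaining theorems of [ARV]. No result of [ARV], [AABRV], [AAV] or [V] is assumed.

### Standard facts used

An *interval* is a set of entries that is contiguous in both position and value. A permutation of length at least 2 is *simple* if its only nonempty intervals are the singletons and the whole. The *inversion graph* joins two entries when they form the pattern 21. It is connected exactly when the permutation is sum indecomposable. An order is *wqo* if it has no *bad* sequence, that is, no infinite sequence with $\pi_i\not\le\pi_j$ for all $i<j$.

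* **Substitution decomposition** [AA]. Every permutation of length at least 2 is an inflation of a unique simple permutation, its *quotient*. If the quotient has length at least 4, the blocks are unique. A sum decomposable permutation is uniquely $\alpha\oplus\beta$ with $\alpha$ sum indecomposable, and likewise for $\ominus$.
* **Higman's lemma** [H]. Words over a wqo alphabet are wqo under the subword order.
* **Büchi–Elgot–Trakhtenbrot** (see [T]). A language defined in monadic second-order logic (MSO), which quantifies over positions and sets of positions, is regular. By the transfer-matrix method, its generating function, with one commuting variable per letter, is $P/Q$ for integer polynomials with $Q(0)=1$.

Theorem 2 uses two more facts.

* **Monotone gridding** [HV, Theorem 2.5]. Suppose a class omits some sum of copies of 21 and some skew sum of copies of 12. Then there is a $q$ such that each member can be divided by $q$ horizontal and $q$ vertical lines into monotone or empty cells.
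* **Ramsey for connected graphs** [D, Section 9.4]. For each $m$, every large enough connected graph has an induced path, star or clique on $m$ vertices.

## 2. Grids and words

We use the encoding of [AABRV]. Fix $r\ge2$ and put $\Sigma=\{1,\dots,r\}^2$. A word of length $n$ over $\Sigma$ *encodes* a permutation as follows. If its $i$th letter is $(c,d)$, plot the point
$$\bigl(c+(-1)^c\,i\varepsilon,\ \ d+(-1)^d\,i\varepsilon\bigr),\qquad \varepsilon=1/(3n).$$
We say that this point is in column $c$ and row $d$. Subwords encode patterns, so the encoded permutations form a class $\mathcal G_r$. It is geometrically griddable, and each of its $r^2$ cells is monotone.

**Lemma 4.** *Suppose the entries of $\pi$ have real labels that split into at most $q$ strictly monotone runs when read from left to right, and also when read from bottom to top. Then $\pi\in\mathcal G_{2q}$.*

*Proof.* Put the $j$th run from the left in column $2j$ if it increases, and in column $2j-1$ otherwise. Assign rows in the same way. Listing the resulting letters in order of label, with ties broken arbitrarily, gives a word encoding $\pi$. ∎

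A point $(x,y)$ on a diagonal of a unit grid square has $\operatorname{dist}(x,\mathbb Z)=\operatorname{dist}(y,\mathbb Z)$. Using this number as its label shows that every geometrically griddable class lies in some $\mathcal G_r$.

Fix $\mathcal G=\mathcal G_r\supseteq\mathcal C$ and a nonempty strongly rational class $\mathcal U$. Put
$$\mathcal W=\mathcal U\cup\mathcal G[\mathcal U]\cup\mathcal G[\mathcal G[\mathcal U]]\cup\cdots=\langle\mathcal G\rangle[\mathcal U].$$
Then $\mathcal G[\mathcal W]=\mathcal W$. In particular, $\mathcal W$ is closed under $\oplus$ and $\ominus$. Each $\pi\in\mathcal W\setminus\mathcal U$ is an inflation of some $\sigma\in\mathcal G$ of length at least 2. The quotient of $\pi$ is then that of $\sigma$, so it lies in $\mathcal G$.

**Lemma 5.** *Let $N=(r+1)^2$ and let $\alpha$ be sum indecomposable. If an inflation of some $\sigma\in\mathcal G$ contains $\oplus^N\alpha$, then one of its blocks contains $\alpha$. The same holds with sums replaced by skew sums.*

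*Proof.* The $2r-2$ grid lines of $\sigma$ divide the inflation into $r^2$ cells, each a sum or a skew sum of blocks. Each line splits at most one copy of $\alpha$, so some cell contains two copies. If that cell is a sum of blocks, then $\alpha$ lies in one block. If it is a skew sum, then the skew indecomposable $\alpha\oplus\alpha$ does. The second statement is symmetric. ∎

**Lemma 6.** *$\mathcal W$ is wqo.*

*Proof.* First, $\mathcal U$ is wqo, by a standard count (as in [AAV]). Otherwise it has an infinite antichain whose members have distinct lengths. Take all proper patterns of these members, together with any subset of the antichain. This gives uncountably many subclasses with distinct generating functions, whereas $\mathbb Q(x)$ is countable.

Next, if $\mathcal V$ is wqo then so is $\mathcal G[\mathcal V]$. It is an order-preserving image of the nonempty words over $\Sigma\times\mathcal V$, so Higman's lemma applies.

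We finish with Nash-Williams's argument [N]. If $\mathcal W$ is not wqo, choose a bad sequence $\pi_1,\pi_2,\dots$ with each term in turn as short as possible. Let $\mathcal V$ be the set of proper patterns of its terms. Suppose $\mathcal V$ has a bad sequence $(\rho_j)$, with $\rho_j<\pi_{i_j}$. Discard initial terms so that $i_1$ is the least of the $i_j$. Then $\pi_1,\dots,\pi_{i_1-1},\rho_1,\rho_2,\dots$ is bad, contrary to the choice of $\pi_{i_1}$. So $\mathcal V$ is wqo. But then every $\pi_i$ lies in the wqo set $\mathcal U\cup\mathcal G[\mathcal V]$, a contradiction. ∎

Given $k$, the *type* of a permutation is the set of its patterns of length at most $k$. There are finitely many types. The type of $\sigma[\alpha_1,\dots,\alpha_m]$ depends only on $\sigma$ and the types $a_i$ of the $\alpha_i$, since such a pattern uses at most $k$ entries from each block (compare [BHV]). We denote it by $\sigma[a_1,\dots,a_m]$.

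For a set $T$ of types and $t\in T$, define a series in commuting variables $(y_a)_{a\in T}$ by
$$R_t(y)=\sum y_{a_1}\cdots y_{a_m}.$$
The sum is over all simple $\sigma\in\mathcal G$ of length $m\ge4$ and all $a_1,\dots,a_m\in T$ with $\sigma[a_1,\dots,a_m]=t$.

**Lemma 7.** *$R_t=P/Q$ for integer polynomials with $Q(0)=1$.*

*Proof.* We first select one word for each $\sigma\in\mathcal G$, following [AABRV] and [B]. Let $g$ assign a letter of $\Sigma$ to each entry of $\sigma$. Draw an arc $u\to v$ if $g$ puts $u$ and $v$ in the same column and $u$ comes first in it, reading even columns rightwards and odd columns leftwards. Do the same for rows, reading even rows upwards and odd rows downwards. Call $g$ *valid* if column numbers weakly increase rightwards, row numbers weakly increase upwards, and the digraph is acyclic. The words encoding $\sigma$ are exactly those that list the letters of a valid $g$ along a linear extension of its digraph.

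Choose the valid $g$ that is lexicographically least when read from left to right. Then repeatedly list and delete the source with the least letter. There are no ties, because entries with equal letters are joined by an arc. This selects one word.

The selected words are MSO-definable:

* The horizontal and vertical orders of two entries are determined by their letters and their order in the word.
* An assignment $g$ is a tuple of $|\Sigma|$ sets, and acyclicity says that every nonempty set has a source.
* A word of length $n$ is selected exactly when its own assignment is the least valid one, and each position $i$ has the least letter among the sources of $\{i,\dots,n\}$.

Simplicity is also an MSO condition. Now attach a type from $T$ to each letter. Whether a given pattern belongs to $\sigma[a_1,\dots,a_m]$ is witnessed by at most $k$ positions, so the condition $\sigma[a_1,\dots,a_m]=t$ is definable too. Hence the terms of $R_t$ correspond bijectively to the words of a regular language over $\Sigma\times T$. ∎

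## 3. Proofs of Theorems 3 and 1

We use the following observation twice.

> **(L)** Suppose a finite vector of power series satisfies $v=b+Av$, where the entries of $b$ and $A$ are rational power series and $A(0)=0$. Then $v$ is rational, because $\det(I-A)$ has constant term 1.

**Proof of Theorem 3.** A strongly rational class contains no Catalan class. Conversely, suppose that some subclass of $\mathcal W$ contains no Catalan class and is not strongly rational. A wqo class has no infinite descending chain of subclasses. So we may pass to a nonrational class $\mathcal D\subseteq\mathcal W$, containing no Catalan class, whose proper subclasses are all rational. Since $\mathcal D\not\subseteq\mathcal U$, we can fix $\mu\in\mathcal D\setminus\mathcal U$.

**Step 1.** *If $\mathcal D$ is closed under $\oplus$, then some $\nu\in\mathcal D$ is contained in no sum indecomposable member of $\mathcal D$. The same holds for $\ominus$.*

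The class $\mathrm{Av}(231)$ is generated from $1$ by $\oplus$ and $\pi\mapsto1\ominus\pi$. The class $\mathrm{Av}(312)$ is generated by $\oplus$ and $\pi\mapsto\pi\ominus1$. Hence there are $\pi,\pi'\in\mathcal D$ with $1\ominus\pi\notin\mathcal D$ and $\pi'\ominus1\notin\mathcal D$.

If no $\nu$ exists, take a sum indecomposable $\alpha\in\mathcal D$ containing $\mu\oplus\pi\oplus\pi'$. Then take a sum indecomposable $\tau\in\mathcal D$ containing $\oplus^N\alpha$. As $\tau\notin\mathcal U$, it is an inflation of a member of $\mathcal G$ with at least two blocks. By Lemma 5, one block contains $\alpha$. Since $\tau$ is sum indecomposable, this block forms an inversion with another block. So $\mathcal D$ contains $1\ominus\alpha$ or $\alpha\ominus1$, a contradiction. For the skew case, exchange $\oplus$ and $\ominus$ and use the other two Catalan classes.

**Step 2.** *All types but one have rational generating functions.*

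If $\mathcal D$ is closed under $\oplus$ or $\ominus$, fix $\nu$ as in Step 1. Otherwise fix $\pi_1,\dots,\pi_4\in\mathcal D$ with $\pi_1\oplus\pi_2\notin\mathcal D$ and $\pi_3\ominus\pi_4\notin\mathcal D$. Let $k$ bound the lengths of these permutations, of $\mu$, and of the minimal members of $\mathcal W\setminus\mathcal D$. There are finitely many of the latter by Lemma 6.

Let $T$ be the set of types of members of $\mathcal D$. By the choice of $k$, a member of $\mathcal W$ lies in $\mathcal D$ if and only if its type lies in $T$. For $t\in T$, let $f_t$ be the generating function of the members of $\mathcal D$ of type $t$. Let $f_t^\oplus$ and $f_t^\ominus$ count those that are sum decomposable and skew decomposable. Splitting off the first component gives
$$f_t^\oplus=\sum_{a\oplus b=t}(f_a-f_a^\oplus)f_b,\qquad f_t^\ominus=\sum_{a\ominus b=t}(f_a-f_a^\ominus)f_b,\tag{1}$$
where $a$ and $b$ range over $T$.

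Let $*$ be the set of all members of $\mathcal D$ of length at most $k$. For $t\ne *$, the members of $\mathcal D$ whose type is contained in $t$ form a proper subclass. So $\sum_{a\subseteq t}f_a$ is rational, and by induction on $|t|$ so is $f_t$. The equations (1) for $t\neq *$ involve only types contained in $t$. By (L), $f_t^\oplus$ and $f_t^\ominus$ are therefore rational for all $t\ne *$.

Since $\mathcal D$ is not rational, $*\in T$ and $f_*$ is not rational.

**Step 3.** *The last type.*

Suppose $\mathcal D$ is closed under $\oplus$. Its sum indecomposable members avoid $\nu$, so none has type $*$. Their generating function $h=\sum_{t\ne *}(f_t-f_t^\oplus)$ is therefore rational. So is the generating function $h/(1-h)$ of $\mathcal D$, a contradiction. The same applies to $\ominus$.

So $\mathcal D$ is closed under neither operation. A member of type $*$ contains $\mu$, so it lies outside $\mathcal U$ and its quotient lies in $\mathcal G$. Put $p=f_*-f_*^\oplus-f_*^\ominus$. The substitution decomposition gives
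$$p=R_*\bigl((f_a)_{a\in T}\bigr).\tag{2}$$

**No inflation in $\mathcal D$ has two blocks of type $*$**, since two such blocks would together contain $\pi_1\oplus\pi_2$ or $\pi_3\ominus\pi_4$. Thus the term $a=b=*$ does not occur in (1), and $R_*=R'+y_*R''$ with $R'$ and $R''$ free of $y_*$. These two series are the values of $R_*$ and $\partial R_*/\partial y_*$ at $y_*=0$. By Lemma 7 and Step 2, they become rational on substituting $y_a=f_a$. Also, $R''$ has zero constant term.

Substitute $f_*=f_*^\oplus+f_*^\ominus+p$ into (2) and into the two equations (1) for $t=*$. The result is a system of the form (L) for $(f_*^\oplus,f_*^\ominus,p)$. Hence $f_*$ is rational, a contradiction. ∎

**Proof of Theorem 1.** Each member of a Catalan class is contained in a sum indecomposable $\alpha$ with $\oplus^N\alpha$ in that class, or the same holds with skew sums. For $\pi\in\mathrm{Av}(231)$ take $\alpha=1\ominus\pi$; the other three cases are symmetric. So by Lemma 5, a Catalan class contained in $\mathcal C[\mathcal U]$ would be contained in $\mathcal U$, which is impossible. Theorem 3 now applies. ∎

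## 4. Proof of Theorem 2

Suppose $\liminf|\mathcal D_n|^{1/n}<\kappa$, and let $\mathcal S$ be the class of patterns of simple members of $\mathcal D$. We show that $\mathcal S\subseteq\mathcal G_r$ for some $r$. This suffices: the substitution decomposition then gives $\mathcal D\subseteq\langle\mathcal G_r\rangle$, and $\mathcal D$ contains no Catalan class because $\kappa<4$. So Theorem 3 applies with $\mathcal U=\{1\}$.

The obstructions that appear below are known. They are the oscillations and hook alternations of [V] and the sawtooth alternations of [AAB].

Give the letters $\mathsf a,\mathsf b$ weight 1 and the letter $\mathsf c$ weight 2, and let $w_n$ count the words of weight $n$. Then $\sum w_nx^n=1/(1-2x-x^2)$, so $w_n^{1/n}\to1+\sqrt2>\kappa$. Fix $n$ with $w_n>(n+1)^4|\mathcal D_n|$. Then:

> **(†)** The words of weight $n$ cannot be encoded injectively by members of $\mathcal D_n$ marked with two horizontal and two vertical lines, or with fewer lines.

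### 4.1. There are no long sums of 21 in $\mathcal S$

Call $\alpha$ *repeatable* if $\oplus^m\alpha\in\mathcal S$ for all $m$. An entry *cuts* a set $X$ of entries if it lies outside the bounding box of $X$ but within its horizontal or vertical range. Such an entry forms an inversion with some, but not all, entries of $X$. If no entry cuts $X$, then the entries in its bounding box form an interval.

**Lemma 8.** *Let $\alpha$ be repeatable and contain 21. Let $X$ be a set of at least two entries of $\alpha$ that no entry of $\alpha$ cuts. Then some extension of $\alpha$ by one entry cutting $X$ is repeatable.*

*Proof.* There are finitely many such extensions $\alpha'$. So it suffices to find, for each $m$, one with $\oplus^m\alpha'\in\mathcal S$.

Take a simple member of $\mathcal D$ containing a very long sum of copies $A_1,A_2,\dots$ of $\alpha$. By simplicity, the copy of $X$ in $A_i$ is cut by some entry $p_i$, and $p_i\notin A_i$ by hypothesis. Passing to a long subsequence, we may assume that all the sets $A_i\cup\{p_i\}$ have the same pattern $\alpha'$. We may also assume that each $p_i$ lies in the horizontal range of $A_i$, the vertical case being symmetric. These sets then have disjoint horizontal ranges.

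Among sufficiently many intervals of a line, either $m$ are pairwise disjoint or $2n$ share a point. Apply this to the vertical ranges of the sets $A_i\cup\{p_i\}$. In the first case we obtain $\oplus^m\alpha'$, as required.

In the second case, the common height lies in the vertical range of at most one $A_i$. So $n$ of the other $A_i$ lie strictly on one side of it. After renumbering, a horizontal line separates $A_1,\dots,A_n$ from $p_1,\dots,p_n$. Given a word of weight $n$, represent its $i$th letter by

* one entry of $A_i$, if the letter is $\mathsf a$;
* the entry $p_i$, if it is $\mathsf b$;
* a copy of 21 in $A_i$, if it is $\mathsf c$.

The word can be read from left to right off the resulting pattern and the line. This contradicts (†). ∎

**Lemma 9.** *The permutation 21 is not repeatable.*

*Proof.* Suppose that $\alpha_2=21$ is repeatable. Lemma 8 gives a chain $\alpha_2<\alpha_3<\cdots$ of repeatable permutations with $|\alpha_j|=j$. We take $X$ to be all of $\alpha_j$ at every step but one: $\alpha_3$ is 231 or 312, and there we take $X$ to be its increasing pair. All the inversion graphs are connected. That of $\alpha_4$ is a path, or a triangle with a pendant edge.

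*Claim: for each $m\ge3$, some $\alpha_j$ contains two distinct sum indecomposable patterns of length $m$.*

An induced path $v_0\cdots v_m$ provides two such patterns, by deleting either end. Indeed, an isomorphism between the two patterns would be $v_i\mapsto v_{i+1}$ or $v_i\mapsto v_{m-i}$. The first would make $v_0,v_1,v_2$ a copy of 321, which is a triangle. The second would exchange $v_1$ and $v_{m-1}$, so it would not preserve their order.

For $m=3$, either $\alpha_4$ is such a path or it contains both 321 and $\alpha_3$. For $m\ge4$, a large $\alpha_j$ contains such a path, or an induced star or clique on $m$ vertices. A star or clique differs from $\alpha_m$, since $\alpha_m$ contains $\alpha_4$. This proves the claim.

Since the $\alpha_j$ form a chain and are repeatable, $\mathcal D$ contains every sum of their patterns. So the number of members of $\mathcal D$ of each positive length is at least the corresponding coefficient of
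$$\frac1{1-x-x^2-2x^3-2x^4-\cdots}=\frac{1-x}{1-2x-x^3}.$$
These coefficients have growth rate $\kappa$, as $1/\kappa$ is the unique pole of least modulus. This is a contradiction. ∎

### 4.2. From monotone cells to $\mathcal G_r$

Apply Lemma 9 to $\mathcal D$ and to its reverse. By the monotone gridding theorem, there is a $q$ such that each $\sigma\in\mathcal S$ has a grid of $(q+1)^2$ monotone or empty cells.

Call a set of entries *tight* if it is contiguous in $\sigma$ in position or in value. List the entries of a cell from left to right. Divide the list into *pieces* $P_1,P_2,\dots$ by repeatedly removing its longest tight initial segment.

*Each cell has fewer than $3n$ pieces.* Suppose not. For $1\le i\le n$, the set $P_{3i-2}\cup P_{3i-1}$ is not tight. So there are entries $b_i$ and $c_i$ outside this set, with $b_i$ in its horizontal range and $c_i$ in its vertical range. As the cell is monotone, $b_i$ lies above or below the cell, and $c_i$ lies to its left or right. Choose $a_i\in P_{3i}$.

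Given a word of weight $n$, represent its $i$th letter by $\{a_i\}$, $\{b_i\}$ or $\{c_i,a_i\}$, according as it is $\mathsf a$, $\mathsf b$ or $\mathsf c$. In the resulting pattern, the four lines bounding the cell distinguish the three kinds of entry. The horizontal order of the $a$'s and $b$'s gives the order of the letters. The vertical order of the $a$'s and $c$'s, read in the direction of the cell, shows which $a$'s come with a $c$: those immediately preceded by one. So the word is determined, contradicting (†).

Thus $\sigma$ is partitioned into at most $M=3n(q+1)^2$ monotone tight pieces. Label an entry by its *value* if its piece is contiguous in position, and by its *position* otherwise.

Read the labels from left to right. Each piece of the first kind gives one monotone run. The stretches outside these pieces are labelled by position, so they increase. This gives at most $2M+1$ runs. The pieces of the second kind are contiguous in value, so the same argument applies from bottom to top. By Lemma 4, $\mathcal S\subseteq\mathcal G_{4M+2}$, and Theorem 2 follows. ∎

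## 5. The remaining theorems of [ARV]

**Corollary 10.** *If $\mathcal C$ is geometrically griddable, then every class $\mathcal D\subseteq\langle\mathcal C\rangle$ is wqo, is finitely based, and has an algebraic generating function.*

*Proof.* Take $\mathcal U=\{1\}$. Lemma 6 gives wqo. Let $k\ge2$ bound the lengths of the minimal members of $\mathcal W\setminus\mathcal D$, and define $T$ and the generating functions as in Step 2. Put $p_t=f_t-f_t^\oplus-f_t^\ominus$. Then (1) holds, and $p_t=R_t((f_a))$ except that $p_{\{1\}}=x$.

This is a square system $v=\Phi(x,v)$ for $v=(f_t^\oplus,f_t^\ominus,p_t)_{t\in T}$, where $\Phi$ is rational and has no terms linear in $v$. At the solution, the Jacobian of $v-\Phi$ is $I+O(x)$, which is invertible. So every derivation of $\mathbb Q(x,v)$ over $\mathbb Q(x)$ vanishes. In characteristic zero, this means that $v$ is algebraic.

For the basis we argue as in [ARV]. A minimal permutation $\beta\notin\mathcal W$ is simple, because $\mathcal W$ is closed under inflation. By Schmerl and Trotter [ST], every simple permutation of length $\ell\ge4$ contains a simple permutation of length $\ell-1$ or $\ell-2$. For $\beta$, this pattern lies in $\mathcal W$ and hence in $\mathcal G_r$. Label its entries by their positions in an encoding word, which gives at most $r$ runs in each direction. Restoring the deleted entries adds at most four runs, so $\beta\in\mathcal G_{2r+8}$ by Lemma 4. That class is wqo, so there are finitely many such $\beta$. Every other basis element of $\mathcal D$ has length at most $k$. ∎

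## References

[AA] M. H. Albert and M. D. Atkinson, Simple permutations and pattern restricted permutations, *Discrete Math.* 300 (2005), 1–15.

[AAB] M. H. Albert, A. Atminas and R. Brignall, Characterising inflations of monotone grid classes of permutations, arXiv:1702.04269.

[AABRV] M. H. Albert, M. D. Atkinson, M. Bouvel, N. Ruškuc and V. Vatter, Geometric grid classes of permutations, *Trans. Amer. Math. Soc.* 365 (2013), 5859–5881.

[AAV] M. H. Albert, M. D. Atkinson and V. Vatter, Subclasses of the separable permutations, *Bull. Lond. Math. Soc.* 43 (2011), 859–870.

[ARV] M. H. Albert, N. Ruškuc and V. Vatter, Inflations of geometric grid classes of permutations, *Israel J. Math.* 205 (2015), 73–108; arXiv:1202.1833.

[B] S. Braunfeld, Decidability in geometric grid classes of permutations, arXiv:2308.04201.

[BHV] R. Brignall, S. Huczynska and V. Vatter, Simple permutations and algebraic generating functions, *J. Combin. Theory Ser. A* 115 (2008), 423–441.

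[BO] R. Brignall and M. Opler, Finitely based classes below 2.618 are rational, talk at *Permutation Patterns 2025*.

[BOV] R. Brignall, M. Opler and V. Vatter, Linear clique-width and modular decomposition, arXiv:2602.22089.

[D] R. Diestel, *Graph Theory*, 5th ed., Springer, 2017.

[H] G. Higman, Ordering by divisibility in abstract algebras, *Proc. London Math. Soc.* (3) 2 (1952), 326–336.

[HV] S. Huczynska and V. Vatter, Grid classes and the Fibonacci dichotomy for restricted permutations, *Electron. J. Combin.* 13 (2006), R54.

[MR] K. Markström and E. Räty, Logical isomorphism and logical limit laws for small permutation classes and regular languages, arXiv:2610.22218.

[N] C. St. J. A. Nash-Williams, On well-quasi-ordering finite trees, *Proc. Cambridge Philos. Soc.* 59 (1963), 833–835.

[ST] J. H. Schmerl and W. T. Trotter, Critically indecomposable partially ordered sets, graphs, tournaments and other binary relational structures, *Discrete Math.* 113 (1993), 191–205.

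[T] W. Thomas, Languages, automata, and logic, in *Handbook of Formal Languages*, vol. 3, Springer, 1997, 389–455.

[V] V. Vatter, Small permutation classes, *Proc. Lond. Math. Soc.* 103 (2011), 879–921.
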